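# Horizontal stagnation points of axisymmetric gravity flows are regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varvaruca and Weiss determined the normalised blow-up of a steady axisymmetric gravity flow at a horizontal stagnation point on the axis, when air lies above water and the free boundary is an arc. We prove that the surface and the flow are real analytic at such a point, and we classify all such flows locally. When water lies above air, we prove that the surface and the flow are $C^\infty$ at a horizontal stagnation point.

## 1. Introduction

### Setting

Write $x=(r,z)$, where $r$ is the distance to the axis and gravity acts in the direction of increasing $z$. The Stokes stream function $u\ge0$ solves
$$Lu:=\operatorname{div}(r^{-1}\nabla u)=0\ \text{ in }\Omega=\{u>0\},\qquad r^{-2}|\nabla u|^2=z\ \text{ on }\partial\Omega\cap\{r>0\}.\tag{1.1}$$
Put $dx=dr\,dz$ and $\nabla^\perp f=(f_z,-f_r)$. For a vector field $X=(X_1,X_2)$ and a vector $a$, put
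$$\operatorname{Div}X=r^{-1}\operatorname{div}(rX),\qquad Q_X(a)=2a\cdot (DX)a-|a|^2\operatorname{Div}X .$$

A *weak solution* in a half-disc about the origin is a continuous $u\ge 0$ with the following properties. It vanishes on the axis, lies in $H^1_{\rm loc}(\{r>0\})$, and solves $Lu=0$ in $\Omega$. Its free boundary is locally a $C^{2,\alpha}$ curve in $\{r>0,\ z\ne0\}$. Finally,
$$\int_\Omega\big[Q_X(r^{-1}\nabla^\perp u)+\operatorname{Div}(zX)\big]\,r\,dx=0\tag{1.2}$$
for all $C^1$ fields $X$ compactly supported in the open half-disc. Identity (1.2) is the domain variation formula of [VW], so the weak solutions of [VW] are included.

We use the curve hypothesis of [VW] in the following form.

**(A)** Near the origin, the free boundary is an arc $\Gamma=\gamma((0,1])\subset\{r>0\}$, where $\gamma$ is continuous and injective on $[0,1]$ and $\gamma(0)=0$. The set $\Omega$ lies on only one side of $\Gamma$.

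The boundary condition in (1.1) then holds classically on $\Gamma\cap\{z\neq0\}$, so $\Gamma\subset\{z\ge0\}$. There are two cases near the origin:

* $\sigma=+1$ (air above water): $u=0$ in $\{z\le0\}$. This condition already implies the one-sidedness in (A).
* $\sigma=-1$ (water above air): $u>0$ in $\{r>0,\ z<0\}$.

We write $\psi=\sigma u$ and call $V=r^{-1}\nabla^\perp\psi$ the velocity. A priori, $\Gamma$ may overhang, have infinite length, and contain infinitely many other stagnation points.

### Previous results

The main theorem of Varvaruca and Weiss [VW, Theorem 7.1 in the arXiv version] treats $\sigma=1$, under (A) and a full density condition. It shows that $\Gamma$ has a horizontal tangent at the origin, and that $u(\rho\,\cdot)$, divided by its norm, converges to a multiple of $r^2z^+$. The size of $u$ is determined only up to factors $\rho^{o(1)}$. The finer analysis for $\sigma=-1$ is left open there.

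Du, Huang and Pu [DHP] extended the classification of tangent directions to flows with vorticity. Du and Yang [DY1] excluded horizontal points off the axis, and indicated that their method gives the same cubic blow-up at the origin. In [DY2] they developed the compressible counterpart of [VW].

To my knowledge, the results at a horizontal point on the axis stop at the tangent direction and the normalised blow-up. Even $C^1$ regularity of the surface was not known.

### New results

**Theorem A.** *Let $u$ be a weak solution satisfying* (A). *If $\sigma=-1$, assume also that $z/r\to0$ as $x\to0$ along $\Gamma$. Then near the origin $\Gamma$ is a graph $z=\eta(r)$, and the surface of revolution is $C^\infty$, including at the axis. The function $u/r^2$ and the velocity are $C^\infty$ up to the surface. There is $c>0$ such that*
$$\eta=c^2r^2+O(r^4),\qquad u=c\,r^2(\sigma z)^++O(r^2|x|^2),\qquad V=c\,(r,-2z)+O(|x|^2)\ \text{ in }\Omega.$$

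**Theorem B.** *If $\sigma=1$, then $\eta$ is real analytic, and the flow extends analytically to a full neighbourhood of the origin. The map $u\mapsto\eta$ is a bijection from germs of weak solutions satisfying* (A) *with $\sigma=1$ onto germs of even real analytic functions with $\eta(0)=0<\eta''(0)$.*

No density condition or gradient bound is assumed. For $\sigma=-1$, the tangency hypothesis is needed to exclude Garabedian's pointed bubble (see [VW]); we do not claim analyticity in that case. Hypothesis (A) cannot simply be dropped, as the remark in Section 3 shows.

### Method

Steady waves at distance $r$ from the axis have wavelength of order $r^2$. They can be steep and still be invisible in the blow-up, so the main task is to exclude them. We do this by a weighted estimate for the energy relative to an exact analytic flow.

The multiplier is built from the potential and stream function of the unknown flow. It is inspired by the holomorphic multipliers of Ifrim and Tataru [IT] and by the flow force argument of Kozlov, Lokharu and Wheeler [KLW]. For analyticity we use complex characteristics, in the tradition of Garabedian, Lewy and Schiffer [GLS]. The new difficulty there is an irregular singular point at the origin.

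## 2. First estimates

We assume the hypotheses of Theorem A throughout. All statements concern a sufficiently small neighbourhood of the origin, and constants may depend on $u$. Let $\chi$ be the indicator function of $\Omega$. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.

Call $f\in C^1(\Omega)$ *admissible* if $f$ and $\nabla f$ are bounded and $f$ vanishes outside a compact subset of the open half-disc. For admissible $f$,
$$\int_\Omega V\cdot\nabla f\;r\,dx=0,\tag{2.1}$$
$$\int_\Omega r^{-1}\nabla u\cdot\nabla f\,dx\le0\quad\text{if }f\ge0,\tag{2.2}$$
$$\int_\Omega F\cdot\nabla(fu)\,dx=0\quad\text{if }F\in L^2_{\rm loc}(\{r>0\})\text{ and }\operatorname{div}F=0\text{ in }\Omega.\tag{2.3}$$
The first two follow by testing $\operatorname{Div}V=0$ and $Lu=0$ with $f\theta(u/\varepsilon)$, using $V\cdot\nabla u=0$. For the third, test with $f(u-\varepsilon)^+$. In particular, $\mu=Lu$ is a nonnegative measure. On $\Gamma\cap\{z>0\}$ it equals $\sqrt z\,d\mathcal H^1$.

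We regard $U=u/r^2$ as a function on $\mathbb R^5=\mathbb R^4\times\mathbb R$, with $r$ the radius in $\mathbb R^4$. The classical identity $L(r^2U)=r\Delta_5U$ shows that $U$ is harmonic in the water. It is also harmonic across the wet part of the axis, because the axis has codimension four and $U=o(r^{-2})$. Note that
$$V=\sigma\,(rU_z,\,-2U-rU_r).\tag{2.4}$$

**Lemma 1.** *There is $K$ such that the following hold.*

(a) *If $\sigma=1$, then $U\le Cz^+$ and $\Gamma\subset\{z<Kr^2\}$, and $|V|\le C|x|$ in $\Omega$.*

(b) *In both cases, $U\le C_\beta|x|^\beta$ for every $\beta<1$, $\ \Gamma\subset\{z<Kr^{5/4}\}$, and $U(0,\sigma t)\ge t/C$ for small $t>0$.*

*Proof.* If $\sigma=1$, let $h$ be harmonic in a small half-ball $\{|x|<\rho,\ z>0\}$ of $\mathbb R^5$, equal to $0$ on the flat part of the boundary and to $1$ on the rest. The maximum principle gives $u\le Cr^2h$, so $U\le Cz^+$.

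If $\sigma=-1$, then for each $\varepsilon>0$ we have $\Omega\subset\{z<\varepsilon r\}$ near the origin. Take instead the positive homogeneous harmonic function $h$ in the cone $\{z<2\varepsilon r\}$ that vanishes on its boundary. Its degree tends to $1$ as $\varepsilon\to0$. This gives $U\le C_\beta|x|^\beta$.

Let $x_0=(r_0,z_0)\in\Gamma$ with $z_0>0$. Let $\xi$ be a standard cutoff for the disc $B_{z_0}(x_0)$, equal to $1$ on $B_{z_0/2}(x_0)$, and put $\xi_\varepsilon=\xi\,\theta(r/\varepsilon)$. The arc has length at least $z_0/2$ in the smaller disc. Also
$$u|L\xi_\varepsilon|\le CU\big(r|D^2\xi_\varepsilon|+|\nabla\xi_\varepsilon|\big).$$
Therefore
$$(z_0/2)^{3/2}\le\liminf_{\varepsilon\to0}\int u\,L\xi_\varepsilon\,dx\le C|x_0|\sup_{B_{z_0}(x_0)}U .$$
The bound $U\le Cz^+$ now gives $z_0\le C|x_0|^2$, and the bound $U\le C|x|^{7/8}$ gives $z_0\le C|x_0|^{5/4}$. This proves the inclusions for $\Gamma$. In both cases the water has an interior tangent ball at $0\in\mathbb R^5$, and Hopf's lemma gives the lower bound.

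It remains to bound $V$ when $\sigma=1$. Let $x\in\Omega$ and $d=\operatorname{dist}(x,\Gamma)$. Then $|\nabla U(x)|\le CU(x)/d$, which is bounded if $d\ge z/2$. Otherwise a nearest point $x_1=(r_1,z_1)\in\Gamma$ has $z_1>0$. Harnack's inequality in $B_d(x)\subset\mathbb R^5$ then gives
$$U(x)/d\le C|\nabla U(x_1)|=C\sqrt{z_1}/r_1\le C\sqrt K .$$
Thus $\nabla U$ is bounded, and (2.4) gives $|V|\le C|x|$. ∎

Caccioppoli's inequality and Lemma 1(b) give
$$\int_{\{\rho/2<r<2\rho,\ |z|<2\rho\}}|\nabla u|^2dx\le C_\beta\,\rho^{2\beta+4}\qquad(\beta<1).\tag{2.5}$$

## 3. A linear lemma and the model flows

Put
$$\Lambda_\rho=\{\rho/2<r<2\rho,\ |z|<\rho^{6/5}\}.$$
We say that an estimate holds *in cones* if, for every $\delta>0$, it holds near the origin in $\{\sigma z\ge\delta r\}$, with constants depending on $\delta$.

**Lemma 2.** *Let $f\in H^1_{\rm loc}(\{r>0\})$. Suppose that $F=f/r^2$, viewed in $\mathbb R^5$, is bounded, is harmonic in $\{\sigma z>Kr^{5/4}\}$, and vanishes in $\{\sigma z<-Kr^{5/4}\}$. Suppose that for some non-integer $\beta>0$ and all small $\rho$,*
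$$\int_{\Lambda_\rho}|\nabla f|\,dx\le C\rho^{\beta+3}.$$
*Then $F=h+O(|x|^\beta)$ in cones, where $h$ is an $O(4)$-invariant harmonic polynomial of degree less than $\beta$ that is odd in $z$.*

*Proof.* We work in $\mathbb R^5$. Since $f$ vanishes on one horizontal side of $\Lambda_\rho$, Poincaré's inequality in $z$ shows that the five-dimensional integral of $|\nabla F|$ over $\Lambda_\rho$ is at most $C\rho^{\beta+4}$.

Let $E$ be the fundamental solution of $\Delta_5$, let $*$ denote reflection in $\{z=0\}$, and put $G(x,y)=E(x-y)-E(x-y^*)$. Take a dyadic radial partition of unity $\xi_\rho$ on a punctured neighbourhood of $0$, with $\xi_\rho$ supported in $\{2\rho/3<|y|<2\rho\}$. Set
$$N_\rho(x)=\langle\Delta F,\ \xi_\rho\,G(x,\cdot)\rangle .$$

The distribution $\Delta F$ is supported in $\{|z|\le Kr^{5/4}\}$. We may therefore multiply the test function by $1-\theta(2|z|\rho^{-6/5})$. Since $G(x,\cdot)$ vanishes on $\{z=0\}$, the gradient of the product is at most $C\sup_{\Lambda_\rho}|\nabla_yG(x,\cdot)|$. Hence
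$$|N_\rho(x)|\le C\rho^{\beta+4}\operatorname{dist}(x,\Lambda_\rho)^{-4}.$$

In particular, $N_\rho$ is harmonic, odd in $z$, and $O(\rho^\beta)$ in $B_{\rho/3}$. Let $T_\rho$ be its Taylor polynomial of degree $n=\lfloor\beta\rfloor$. Its coefficients of degree $j$ are $O(\rho^{\beta-j})$, so $\sum_\rho T_\rho$ converges. In cones,
$$|N_\rho-T_\rho|(x)\le\begin{cases}C\rho^\beta(|x|/\rho)^{n+1},&\rho>4|x|,\\ C\rho^\beta(|x|/\rho)^{n},&\rho\le4|x|.\end{cases}$$
These bounds sum to $O(|x|^\beta)$.

Finally, in cones, $F(x)=F(x)-F(x^*)$ differs from $\sum_\rho N_\rho(x)$ by a function that is odd in $z$ and harmonic near $0$. There is no contribution from the origin: since $F$ is bounded, a cutoff at radius $\rho\to0$ contributes $O(\rho^3)$. Taylor expansion of this harmonic function finishes the proof. ∎

Since $|\Lambda_\rho|^{1/2}\le C\rho^{11/10}$, estimate (2.5) with exponent $19/20$ lets us apply Lemma 2 to $f=\psi$. We obtain
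$$\psi/r^2=cz+O(|x|^{21/20})\quad\text{in cones},\tag{3.1}$$
and $c>0$ by Lemma 1(b).

**Model flows.** Let $\eta_0$ be even and real analytic, with $\eta_0(0)=0<\eta_0''(0)$. Then $\sqrt{\eta_0}/r$ is an analytic function of $r^2$. By the Cauchy–Kovalevskaya theorem, there is a unique harmonic function $H_{\eta_0}$ near $0\in\mathbb R^5$ with
$$H_{\eta_0}=0,\qquad \partial_nH_{\eta_0}=\sqrt{\eta_0}/r\qquad\text{on }\{z=\eta_0(r)\},$$
where $n$ points towards increasing $z$. By uniqueness it is $O(4)$-invariant. The function $r^2(\sigma H_{\eta_0})^+$ solves (1.1) classically, so it is a weak solution satisfying (A).

**Lemma 3.** *Let $\eta_0=c^2r^2+O(r^4)$ be as above. Let $h\neq0$ be an $O(4)$-invariant harmonic polynomial, odd in $z$ and homogeneous of degree $j>1$. Then $j$ is odd, and there is $b\in\mathbb R$ such that $\eta_1=\eta_0+2cb\,r^{j+1}$ satisfies*
$$H_{\eta_1}-H_{\eta_0}=h+O(|x|^{j+1}).$$

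*Proof.* A harmonic polynomial vanishing at $0$ is determined by its gradient on $\{z=0\}$. For $h$, this gradient is $b\,r^{j-1}e_z$ with $b\neq0$, so $j$ is odd.

The two surfaces differ by $O(r^{j+1})$, and their normals differ by $O(r^j)$. The Neumann data differ by $br^{j-1}+O(r^{j+1})$. Hence
$$\nabla(H_{\eta_1}-H_{\eta_0})=b\,r^{j-1}e_z+O(r^j)\quad\text{on }\{z=\eta_0\}.$$
The lowest homogeneous part of $H_{\eta_1}-H_{\eta_0}$ therefore has degree $j$ and has the same gradient as $h$ on $\{z=0\}$. ∎

*Remark.* The construction also works for $\eta_0=r^6$, and gives $H=r^2z-\frac43z^3+O(|x|^4)$. Then $r^2|H|\,\mathbf 1_{\{z>r^6\}}$ is a weak solution whose free boundary consists of two arcs. It vanishes to order five, so the conclusions of Theorem A fail without (A).

## 4. The velocity potential when $\sigma=1$

In this section $\sigma=1$. A Jordan curve in $\Omega$ cannot enclose a point of $\Gamma$, so it encloses only water. Hence $V=\nabla\phi$ for a single-valued $\phi$. By (3.1), interior estimates and the bound $|V|\le C|x|$, we can normalise $\phi$ so that
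$$\phi=c\,(r^2/2-z^2)+o(|x|^2)\quad\text{in }\{z\ge Kr^2\}.\tag{4.1}$$

**Lemma 4.** *In $\Omega\cap\{z\le r/2\}$ we have $cr^2/9\le\phi\le2cr^2$.*

*Proof.* By (4.1), it suffices to consider $x_0=(r_0,z_0)\in\Omega$ with $z_0<Kr_0^2$. Put $\ell=3Kr_0^2$ and $R=(r_0/2,3r_0/2)\times(0,\ell)$. Let $T$ be the component of $\Omega\cap R$ containing $x_0$.

*Step 1: $\overline T$ meets the side $\{z=\ell\}$.* Suppose it does not. For a large constant $M$, put
$$q(r)=M(r-r_0)^2+\max_{\overline T}\big(z-M(r-r_0)^2\big),\qquad B=(q^2-z^2)/M .$$
The maximum lies in $[z_0,\ell]$, and $B\ge0$ on $\overline T$. On the vertical sides of $R$ we have
$$B\ge\big(M/16-9K^2/M\big)r_0^4\ge u$$
if $M$ is large, because $u\le Cr^2z$. On the rest of $\partial T$ we have $u=0$. For $r_0$ small depending on $M$,
$$Mr\,LB=(q^2)''-(q^2)'/r-2<0 .$$
Hence $u\le B$ in $T$.

The maximum defining $q$ is attained at a point of $\partial T$ with $z=q>0$. If $M>12K$, this point is not on a vertical side. It is therefore a smooth point of $\Gamma$ at which $u=B=0$. There
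$$r\sqrt q=|\nabla u|\le|\nabla B|\le3q/M,\qquad q\le\ell .$$
This gives $1/2\le3\sqrt{3K}/M$, which is false for large $M$.

*Step 2.* From each end of the side $\{z=\ell\}$, follow the vertical side of $R$ until it first meets $\Gamma$. These three segments and a subarc of $\Gamma$ form a small Jordan curve $\Sigma\subset\{r>0\}$.

The half-strip $(r_0/2,3r_0/2)\times(\ell,\infty)$ misses $\Sigma$, so it lies outside $\Sigma$. The points of $R$ near $\{z=\ell\}$ therefore lie inside. Since $T$ is connected and misses $\Sigma$, Step 1 shows that $T$ lies inside $\Sigma$.

By (4.1) and $|V|\le Cr_0$, the values of $\phi$ on the three segments lie in the interior of $I=[cr_0^2/9,\,2cr_0^2]$. Choose a bounded $C^1$ function $\Theta$ with bounded derivative, with $\Theta=0$ on $I$ and $\Theta'>0$ outside $I$. The function equal to $\Theta(\phi)$ inside $\Sigma$ and to $0$ elsewhere in $\Omega$ is admissible. By (2.1), $\Theta'(\phi)|\nabla\phi|^2=0$ in $T$. So $\Theta(\phi)$ is constant in $T$, and the constant is $0$. Thus $\phi(x_0)\in I$. ∎

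**Lemma 5.** *Identity* (1.2) *holds for every admissible $X$ that is $C^1$ up to $\Gamma\cap\{z>0\}$.*

*Proof.* We first show that $u=o(z)$ as $z\downarrow0$, locally uniformly in $r>0$. Let $r_k\to r_0>0$ and $z_k\downarrow0$, and put
$$u_k(y)=u(r_k+z_ky_1,\,z_ky_2)/z_k .$$
These functions are uniformly Lipschitz, so a subsequence converges locally uniformly to some $u_\infty$. The limit is harmonic where it is positive. By (2.3),
$$\int r^{-1}f|\nabla u|^2dx=-\int r^{-1}u\,\nabla u\cdot\nabla f\,dx .$$
The same identity without the weight holds for $u_\infty$. Passing to the limit shows that $\nabla u_k\to\nabla u_\infty$ strongly in $L^2_{\rm loc}$.

The limit of (1.2) then says that $(\partial_1u_\infty-i\partial_2u_\infty)^2$ is entire. It vanishes for $y_2<0$, so $u_\infty=0$. Thus $u_k(0,1)\to0$, as claimed.

Caccioppoli's inequality now gives $\int_{\{z<2\varepsilon\}\cap\operatorname{supp}X}|V|^2dx=o(\varepsilon)$. The field $\theta(z/\varepsilon)X$ extends to a compactly supported $C^1$ field. Insert it in (1.2) and let $\varepsilon\to0$. ∎

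## 5. The relative energy estimate

We again allow both signs of $\sigma$. Fix a model surface $\eta_0=c^2r^2+O(r^4)$, and put
$$y=z-\eta_0(r),\qquad \chi_0=\mathbf 1_{\{\sigma y>0\}},\qquad\Psi=r^2H_{\eta_0},$$
$$W=r^{-1}\nabla^\perp\Psi,\qquad P=z-|W|^2 .$$
Then $P=yp$ and $\Psi=r^2yb$, where $p$ and $b$ are analytic in $(r^2,z)$, with $p(0)=1$ and $b(0)=c$. Define
$$w=\psi-\Psi,\qquad\tilde w=\psi-\chi_0\Psi,\qquad v=V-W,$$
$$\Pi=|P|\,|\chi-\chi_0|,\qquad e=\chi|v|^2+\Pi .$$
The two terms of $e$ are the relative kinetic and potential energy densities.

**Lemma 6.** *Let $X$ be admissible and satisfy* (1.2). *Suppose $X\cdot\nabla\Psi=g\Psi+k\psi$ in $\Omega$, with $g$ and $k$ admissible. Then*
$$\int_\Omega\Big[Q_X(v)+2g|v|^2+2r^{-2}w\,\nabla w\cdot\nabla g+\operatorname{Div}(PX)\Big]r\,dx=0.\tag{5.1}$$

*Proof.* Put
$$Y=r^{-1}\nabla^\perp(X\cdot\nabla\Psi)=(DW)X-(DX)W+W\operatorname{Div}X .$$
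Since $DW$ is symmetric,
$$Q_X(W)=2W\cdot\nabla(W\cdot X)-\operatorname{Div}(|W|^2X),$$
$$Q_X(V)-Q_X(W)-Q_X(v)=2v\cdot\nabla(W\cdot X)-2v\cdot Y .$$
Hence
$$Q_X(V)+\operatorname{Div}(zX)=Q_X(v)-2v\cdot Y+\operatorname{Div}(PX)+2V\cdot\nabla(W\cdot X).$$
The last term integrates to zero by (2.1). Next, $X\cdot\nabla\Psi=-gw+(g+k)\psi$, and $Lw=0$ in $\Omega$. So (2.3) gives
$$-\int_\Omega v\cdot Y\,r\,dx=\int_\Omega r^{-1}\nabla w\cdot\nabla(gw)\,dx .$$
Since $|\nabla w|=r|v|$, this proves (5.1). ∎

The next result transfers decay from interior cones all the way to the free boundary.

**Proposition 7.** *Suppose $w/r^2=O(|x|^\beta)$ in cones, where $\beta>1$. Then for every $0<\beta'<\beta$,*
$$\int_{\Lambda_\rho}e\,dx\le C\rho^{2\beta'+2},\qquad\int_{\Lambda_\rho}|\nabla\tilde w|\,dx\le C\rho^{\beta'+3+1/10}.\tag{5.2}$$

*Proof.* Put $s=\beta'+\frac12$. Let $\delta\in(0,\frac14)$ be small. Choose $r_1\le\delta$ so small that, for $r<r_1$, both free boundaries lie in $\{|z|<\delta r/2\}$. For $0<\varepsilon<1$ define
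$$S=\{|z|<\delta r,\ r<r_1\},\qquad\omega=r^{-2}(r^2+\varepsilon)^{-s},\qquad I_\varepsilon=\int_S\omega\,e\,r\,dx .$$
By (2.5), $I_\varepsilon$ is finite. We will bound it uniformly in $\varepsilon$.

We write $\mathcal E$ for any quantity with
$$|\mathcal E|\le C\delta I_\varepsilon+C',$$
where $C$ is independent of $\delta,r_1,\varepsilon$, and $C'$ is independent of $\varepsilon$. The $O$-constants in Steps 3 and 4 are also independent of $\delta,r_1,\varepsilon$.

*Step 1: a Poincaré inequality.* Fix $r$ and integrate over $|z|<\delta r$. Since $|P|\ge|y|/2$ and $|W|\le Cr$,
$$\Big(\int|\chi-\chi_0|\,dz\Big)^2\le C\int\Pi\,dz,\qquad|\nabla\tilde w|\le r\chi|v|+Cr^2|\chi-\chi_0|.\tag{5.3}$$
The function $\tilde w$ vanishes at one end of the segment, so $\sup_z\tilde w^2\le C\delta r^3\int e\,dz$. Also
$$\chi w=\tilde w+(\chi_0-\chi)\Psi,\qquad |\chi-\chi_0|\Psi^2\le C\delta r^5\Pi .$$
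Since $r\le\delta$, we obtain for almost every $r$
$$\int\chi\,r^{-4}w^2\,dz\le C\delta^2\int e\,dz.\tag{5.4}$$

*Step 2: cutoffs.* We use two fields in (5.1). Each contains the angular cutoff $\xi=1-\theta(|z|/(\delta r))$, an outer cutoff at $r\approx r_1$, and an inner cutoff at $r\approx\tau$. For both fields, the first three terms in (5.1) are bounded by
$$C_\delta\,\omega\,\chi\,(|v|^2+r^{-4}w^2),$$
uniformly in $\tau$ and $\varepsilon$. The cutoff regions contribute to these terms as follows.

* In $\{\delta r\le\sigma z\le2\delta r\}$, the hypothesis and interior estimates give $|v|+r^{-2}|w|\le C_\delta r^\beta$. This region contributes at most $C_\delta\int_0^{r_1}r^{2\beta-2s}dr\le C'$.
* The outer region contributes at most $C'$.
* The contribution of the inner region tends to $0$ as $\tau\to0$, by (5.4) and $I_\varepsilon<\infty$.

In the remaining *main region*, all cutoffs equal $1$ and we will have $|\nabla g|\le C\omega/r$. There the third term in (5.1) is at most $C\omega|v|\,r^{-2}|w|$. By (5.4), it contributes $\mathcal E$.

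*Step 3: a vertical multiplier.* Take
$$X=hy\,e_z,\qquad h=\xi\,\theta(r/\tau)\big(1-\theta(2r/r_1)\big)\,\omega .$$
Then $k=0$ and $g=h(1+yb_z/b)$. In the main region, $\partial_zX_2=\omega$ and $\partial_rX_2=O(\delta\omega)$. Hence
$$Q_X(v)+2g|v|^2=\omega\,(v_1^2+3v_2^2)+O(\delta\omega|v|^2).$$

Since $P=0$ on the model surface, $\int\chi_0\operatorname{Div}(PX)\,r\,dx=0$. So the last term of (5.1) may be integrated against $\chi-\chi_0$ in place of $\chi$. The resulting integrand is supported in $S$, where
$$(\chi-\chi_0)\operatorname{Div}(PX)=(\chi-\chi_0)\,h\,\partial_z(y^2p)=-\sigma h\,(2+O(\delta))\,\Pi .$$
Letting $\tau\to0$ gives
$$\int_S\omega\big[\chi\,(v_1^2+3v_2^2)-2\sigma\Pi\big]r\,dx=\mathcal E.\tag{5.5}$$
If $\sigma=-1$, this already gives $I_\varepsilon\le\mathcal E$.

*Step 4: a multiplier adapted to the flow.* Let $\sigma=1$ and put $X^0=r^{-1}\nabla^\perp P$. Then
$$\operatorname{Div}X^0=0,\qquad X^0\cdot\nabla P=0,\qquad X^0\cdot\nabla\Psi=g_0\Psi,$$
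where $g_0=X^0\cdot\nabla\log(r^2b/p)$. For $|z|\le r$,
$$DX^0=-r^{-2}e_r\otimes e_r+O(r^{-1}),\qquad g_0=2r^{-2}+O(r^{-1}),\qquad|\nabla g_0|\le Cr^{-3}.$$

Let
$$\tilde m(t)=\big(1-\theta(t/t_1)\big)(t+\varepsilon)^{-s},\qquad m(t)=\theta(t/\tau^2)\,\tilde m(t),\qquad t_1=cr_1^2/100 .$$
The function $\tilde m$ is nonincreasing. With $J(a_1,a_2)=(-a_2,a_1)$, take
$$X=\xi\Big[m(\phi)\,X^0+m'(\phi)\,\frac ur\,JX^0\Big].$$
By Lemma 4, the cutoffs in $m(\phi)$ act at $r\approx\tau$ and $r\approx r_1$. By Lemmas 1 and 5, Lemma 6 applies, with
$$g=\xi\,m(\phi)\,g_0,\qquad k=\xi\,m'(\phi)\,r^{-1}JX^0\cdot\nabla\Psi .$$

On the support of $X$ we have
$$|m^{(j)}(\phi)|\le Cr^{2-2j}\omega\quad(j=0,1,2),\qquad|V|\le Cr,\qquad u\le C\delta r^3 .$$
These give the bounds used in Step 2. Since $\nabla u/r=JV$, in the main region
$$DX=m(\phi)\,DX^0+m'(\phi)\big(X^0\otimes V+JX^0\otimes JV\big)+O(\delta\omega).$$
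The matrix in parentheses commutes with $J$. Its symmetric part is thus a multiple of the identity, so it contributes nothing to $Q_X$. Consequently
$$Q_X(v)+2g|v|^2=r^{-2}m(\phi)\,(2v_1^2+4v_2^2)+O(\delta\omega|v|^2).\tag{5.6}$$
By Lemma 4, $r^{-2}m(\phi)\ge\omega/C$ in the main region.

It remains to treat $\operatorname{Div}(PX)$. The part of $X$ containing the factor $u$ contributes zero, by (2.3) with constant $F$. For the other part, put $A=P^2/2$. Using $\nabla\phi=r^{-1}\nabla^\perp u$ and $\nabla u\cdot\nabla\phi=0$, we find
$$\begin{aligned}r\operatorname{Div}\big(P\xi\,m(\phi)X^0\big)&=\nabla^\perp A\cdot\nabla\big(\xi\,m(\phi)\big)\\&=r^{-1}\nabla u\cdot\nabla\big(m'(\phi)\,\xi A\big)-\operatorname{div}\big(m(\phi)A\,\nabla^\perp\xi\big).\end{aligned}$$
The last field has compact support in $\Omega$, so its divergence integrates to zero.

Now split
$$m'=\theta(t/\tau^2)\,\tilde m'+\tau^{-2}\theta'(t/\tau^2)\,\tilde m .$$
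The first summand is nonpositive, so by (2.2) it gives a nonnegative integral. The second is supported where $r\approx\tau$. Since $\nabla u\cdot\nabla\phi=0$, its contribution is at most
$$C_\varepsilon\,\tau^{-2}\int_{\{r\approx\tau\}}|V|\,|\nabla(\xi A)|\,dx\le C_{\varepsilon,\delta}\,\tau^2 .$$
Letting $\tau\to0$ in (5.1) and using (5.6), we obtain $\int_S\omega\chi|v|^2r\,dx\le\mathcal E$. Together with (5.5), this gives $I_\varepsilon\le\mathcal E$ for $\sigma=1$ too.

*Step 5: conclusion.* Fix $\delta$ with $C\delta<\frac12$ and let $\varepsilon\to0$. Then
$$\int_Sr^{-2-2s}e\,r\,dx<\infty,$$
which gives the first estimate in (5.2). By (5.3) and the Cauchy–Schwarz inequality,
$$\int_{\Lambda_\rho}|\nabla\tilde w|\,dx\le C\big(\rho\cdot\rho^{11/10}+\rho^2\cdot\rho^{1/2}\big)\Big(\int_{\Lambda_\rho}e\,dx\Big)^{1/2}.$$
This gives the second. ∎

## 6. Proof of Theorem A

*Step 1: approximation to every order.* We claim that for arbitrarily large $\beta$ there is an even polynomial $\eta_0=c^2r^2+\cdots$ such that
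$$\psi/r^2-H_{\eta_0}=O(|x|^\beta)\quad\text{in cones}.\tag{6.1}$$
By (3.1), this holds for $\beta=21/20$.

Suppose it holds for some $\beta>1$, and choose a non-integer $\beta_1\in(\beta+\frac1{20},\beta+\frac1{10})$. By Proposition 7, Lemma 2 applies to $\tilde w$ with exponent $\beta_1$. Thus
$$\psi/r^2-H_{\eta_0}=h+O(|x|^{\beta_1})\quad\text{in cones}.$$
By (6.1), $h$ is either zero or homogeneous of a degree $j\in[\beta,\beta_1)$. In the second case Lemma 3 removes it by a change of $\eta_0$. So (6.1) holds for $\beta_1$, and the claim follows.

Fix an integer $M\ge10$. By the claim, Proposition 7 and Poincaré's inequality, we can choose $\eta_0$ so that
$$\int_{\Lambda_\rho}(e+|\tilde w|)\,dx\le C\rho^{5M}.\tag{6.2}$$

*Step 2: the free boundaries are close.* Let $x_0=(\rho,z_0)\in\Gamma$ and $d=\rho^M$. Suppose that $z_0\ge d$ and $|y(x_0)|\ge d$. Then $B_{d/4}(x_0)$ misses the model surface, so $\sigma L\tilde w=\mu$ there. Testing with a cutoff gives
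$$d^{3/2}\le C\mu\big(B_{d/8}(x_0)\big)\le C\rho^{-1}d^{-2}\rho^{5M},$$
which is false for small $\rho$.

An initial piece of $\Gamma$ therefore lies in the union of the disjoint open sets $\{z<r^M\}$ and $\{|y|<r^M\}$. Being connected, it lies in one of them. If it lay in the first, then $\chi\ne\chi_0$ on $\{r^M<z<\eta_0\}$. This would give $\int_{\Lambda_\rho}\Pi\,dx\ge\rho^5/C$, contradicting (6.2). Hence
$$\Gamma\subset\{|z-\eta_0(r)|<r^M\}\quad\text{near }0.\tag{6.3}$$

We also have $|\tilde w|\le Cd$ on $B_{\rho^3}(x_0)$. Indeed, if $|y(x)|\ge5d$, then $L\tilde w=0$ in $B_d(x)$, and the interior estimate and (6.2) apply. If $|y(x)|<5d$, then $|\Psi|\le Cd$ in $B_d(x)$. The local maximum principle for subsolutions then gives $u(x)\le Cd^{-2}\int_{B_d(x)}u\le Cd$.

*Step 3: regularity at scale $\rho^3$.* We use De Silva's theorem [DS, Theorem 1.1] in the following form. Let $\hat U\ge0$ be a viscosity solution in $B_1\subset\mathbb R^n$ of $\Delta\hat U=0$ in $\{\hat U>0\}$, with $|\nabla\hat U|=\hat g$ on the free boundary. Suppose that $0$ is a free boundary point, $\hat g(0)=1$, and
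$$[\hat g]_{C^{0,1/2}}\le\bar\varepsilon,\qquad(x_n-\bar\varepsilon)^+\le\hat U\le(x_n+\bar\varepsilon)^+,$$
where $\bar\varepsilon>0$ is universal. Then the free boundary is a $C^{1,\alpha}$ graph in $B_{1/2}$, with universal bounds. If $\hat g$ is smooth, the hodograph transform of [KN] and Schauder estimates give $C^k$ bounds in $B_{1/4}$ for every $k$, in terms of norms of $\hat g$.

In $\mathbb R^5$, the function $U$ satisfies $|\nabla U|=g_*:=\sqrt z/r$ classically on $\Gamma$. Put
$$\hat U(x)=\frac{U(x_0+\rho^3x)}{\rho^3g_*(x_0)},\qquad\hat g(x)=\frac{g_*(x_0+\rho^3x)}{g_*(x_0)} .$$
As $\rho\to0$, we have $\hat g\to1$ in every $C^k(B_1)$, because $z_0\sim c^2\rho^2$. By Step 2, $\hat U\to(\sigma z)^+$ uniformly, and its free boundary converges to $\{z=0\}$. So the theorem applies for all small $\rho$.

By (6.3), all points of $\Gamma$ with $r=\rho$ lie in $B_{\rho^3/4}(x_0)$. Thus, on a fixed interval $0<r<r_2$, the arc $\Gamma$ is a smooth graph $z=\eta(r)$, and
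$$|\eta^{(k)}(r)|\le C_kr^{-3k}\quad\text{for all }k.$$

*Step 4: interpolation.* Put $f=\eta-\eta_0$. With supremum norms on $[\rho,2\rho]$, estimate (6.3) gives
$$\|f^{(j)}\|\le C\big(\rho^{-j}\|f\|+\|f\|^{1/2}\|f^{(2j)}\|^{1/2}\big)\le C\rho^{M/2-3j}.$$
If $M>6k$, all derivatives of $f(|x'|)$ of order at most $k$ tend to $0$ at the origin, for $x'$ in $\mathbb R^2$ or $\mathbb R^4$. The function $\eta_0(|x'|)$ is a polynomial, and $M$ is arbitrary. So $\eta(|x'|)$ is $C^\infty$, and $\eta=c^2r^2+O(r^4)$.

Now $U$ is harmonic in a smooth domain of $\mathbb R^5$ and vanishes continuously on the boundary near $0$. It is therefore smooth up to the boundary. By (3.1), $\sigma U=cz+O(|x|^2)$ in $\Omega$. The remaining assertions follow from (2.4). ∎

## 7. Proof of Theorem B

Let $\sigma=1$. The auxiliary notation in this section is independent of Section 5.

### Step 1: complexification

Extend $\eta$ and $\phi$ evenly in $r$, and identify $(r,z)$ with $\zeta=r+iz$. For small $z_1$, the set $D=\{\eta(r)<z<z_1\}$ is convex. By Theorem A, $\phi$ is smooth on $\overline D$, and $\phi=c(r^2/2-z^2)+O(|x|^3)$. In $D$ it is analytic and solves $\phi_{rr}+\phi_r/r+\phi_{zz}=0$.

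Put
$$h(r,z)=\phi(0,z)+r\int_0^{\pi/2}\phi_r(r\sin\alpha,z)\,d\alpha .$$
This function is analytic in $D$ and smooth on $\overline D$. Near the axis, with $\phi_0=\phi(0,\cdot)$,
$$\phi=\sum_k\frac{(-1)^kr^{2k}}{4^k(k!)^2}\phi_0^{(2k)}(z),\qquad h=\sum_k\frac{(-1)^kr^{2k}}{(2k)!}\phi_0^{(2k)}(z).$$
So $h$ is harmonic and $\phi=\frac1\pi\int_0^\pi h(r\cos\alpha,z)\,d\alpha$. These facts hold near the axis, and hence in all of $D$.

Let $f=h+ih^*$, where the conjugate $h^*$ is odd in $r$, and define
$$\mathcal G(\zeta_1,\zeta_2)=\frac1\pi\int_0^\pi f\Big(\frac{\zeta_1+\zeta_2}2+\frac{\zeta_1-\zeta_2}2\cos\alpha\Big)d\alpha .$$
By convexity, $\mathcal G$ is holomorphic in $D\times D$ and smooth on $\overline D\times\overline D$. It satisfies $\phi(\zeta)=\mathcal G(\zeta,-\bar\zeta)$.

On the set $\{\zeta_2=-\bar\zeta_1\}$ we have $\partial_r=\partial_1-\partial_2$ and $\partial_z=i(\partial_1+\partial_2)$. Hence $|\nabla\phi|^2=-4\,\partial_1\mathcal G\,\partial_2\mathcal G$ there, and
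$$2(\zeta_1-\zeta_2)\,\partial_1\partial_2\mathcal G=\partial_1\mathcal G-\partial_2\mathcal G.\tag{7.1}$$
This set is maximally totally real, so (7.1) holds on all of $\overline D\times\overline D$.

### Step 2: a Volterra system

Let $Z$ map the upper half-plane conformally onto $D$, with $Z(0)=0$ and $Z(-\bar t)=-\overline{Z(t)}$. By the Kellogg–Warschawski theorem, $Z$ is smooth up to the boundary near $0$, with nonzero derivative. We normalise $Z'(0)=1$.

For small real $t$, put $Y(t)=Z(-t)$. **It suffices to extend $Y$ continuously to a closed upper half-disc, holomorphically in its interior.** Indeed, $t\mapsto Y(-t)$ then continues $Z$ across the real axis, by Morera's theorem.

For small real $t,s$, put
$$G(t,s)=\mathcal G(Z(t),Y(s)),\qquad A(t,s)=\partial_1\mathcal G(Z(t),Y(s)),\qquad d(t,s)=Z(t)-Y(s).$$
At $s=t$, the conditions $\partial_n\phi=0$ and $|\nabla\phi|^2=z$ read
$$Y'\,\partial_2\mathcal G=Z'A,\qquad Z+Y=-8i\,A\,\partial_2\mathcal G .$$
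In particular, $\frac d{dt}G(t,t)=2A(t,t)Z'(t)$. For $t\neq0$ and $s$ between $0$ and $t$, we obtain
$$G(t,s)=2\int_0^sA(\tau,\tau)Z'(\tau)\,d\tau+\int_s^tA(\tau,s)Z'(\tau)\,d\tau,\tag{7.2}$$
$$Y'(t)=-\frac{8i\,A(t,t)^2Z'(t)}{Z(t)+Y(t)},\tag{7.3}$$
$$A(t,s)=E(t)-\frac{G(t,s)}{2d(t,s)}+\int_0^sF(t,\tau)\,Y'(\tau)\,d\tau.\tag{7.4}$$
Here
$$F=\frac A{2d}+\frac G{2d^2},\qquad E(t)=\partial_1\mathcal G(Z(t),0)+\frac{\mathcal G(Z(t),0)}{2Z(t)}.$$
Equation (7.4) is the integrated form of $\partial_s\big(A+G/(2d)\big)=FY'$, which follows from (7.1). The leading terms are
$$A=\tfrac c4(3t-s)+O(t^2),\qquad d=t+s+O(t^2),\qquad Z+Y=2ic^2t^2+O(t^3).\tag{7.5}$$

The functions $Z$ and $E$ are already defined on
$$\mathbb H=\{|t|\le\varepsilon,\ \operatorname{Im}t\ge0\}.$$
They are holomorphic in its interior. Both they and $Z'$ have asymptotic expansions to all orders in powers of $t$, valid in $\mathbb H$. We now solve (7.2)–(7.4) for $t\in\mathbb H$ and $s=\lambda t$ with $0\le\lambda\le1$. All integrals are taken along rays.

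### Step 3: an approximate solution

Let $N\ge4$ be a large integer. Let $\hat A$ and $\hat Y$ be the Taylor polynomials of degree $N+2$ of the smooth functions $A$ and $Y$. We seek $A=\hat A+a$ and $Y=\hat Y+y$, with $G$ defined by (7.2).

We require $a(t,\lambda t)$ and $y(t)$ to be continuous in $(t,\lambda)$ and holomorphic in $t$ in the interior of $\mathbb H$. For both we use the norm
$$\|\cdot\|=\sup|t|^{-N}|\cdot| .$$
We choose $N$ first and $\varepsilon$ afterwards. Constants $C$ below are independent of $N$, provided $\varepsilon$ is small depending on $N$. The symbol $o(1)$ refers to $\varepsilon\to0$ with $N$ fixed.

Let $\mathcal T(a,y)$ be the right side of (7.4) minus $\hat A$. Put
$$\mathcal R(t,a,y)=-\frac{8i\,(\hat A(t,t)+a)^2Z'}{Z+\hat Y+y}-\hat Y'-\frac y{2ic^2t^2}.$$
The system becomes
$$a=\mathcal T(a,y),\qquad y'=\frac y{2ic^2t^2}+\mathcal R\big(t,a(t,t),y\big).\tag{7.6}$$

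For real $t$, comparison with the exact solution gives
$$\mathcal T(0,0)=O(|t|^{N+1}),\qquad\mathcal R(t,0,0)=O(|t|^{N+1}),\tag{7.7}$$
with constants depending on $N$. By (7.5), both expressions have asymptotic expansions in powers of $t$ in $\mathbb H$, uniformly in $\lambda$. The coefficients are determined by real $t$. Hence (7.7) holds in all of $\mathbb H$.

### Step 4: the singular differential equation

For $|a|,|y|\le|t|^N$, the first term of $\mathcal R$ equals $-1+O(|t|)$, by (7.5). Its derivative in $y$ is $(2ic^2t^2)^{-1}+O(|t|^{-1})$, and its derivative in $a$ is $O(|t|^{-1})$. Therefore
$$|\partial_a\mathcal R|+|\partial_y\mathcal R|\le C/|t| .$$

We solve the second equation of (7.6) in the form
$$y(t)=\int_0^t\exp\Big(\frac i{2c^2}\Big(\frac1t-\frac1\tau\Big)\Big)\,\mathcal R\big(\tau,a(\tau,\tau),y(\tau)\big)\,d\tau.\tag{7.8}$$
For $\tau=\lambda t$, the real part of the exponent is
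$$\frac{\operatorname{Im}t}{2c^2|t|^2}\Big(1-\frac1\lambda\Big)\le0 .$$
So the kernel has modulus at most $1$. This sign holds because air lies above water.

Since $\int_0^{|t|}\rho^{N-1}d\rho=|t|^N/N$, the right side of (7.8) is Lipschitz in $(a,y)$ on the unit balls, with constant $C/N$. At $(0,0)$ it has norm $o(1)$, by (7.7). For large $N$, each $a$ with $\|a\|\le1$ therefore determines a unique solution $y=y[a]$ with $\|y\|\le1$. Moreover,
$$\|y[0]\|=o(1),\qquad\|y[a_1]-y[a_2]\|\le\frac CN\|a_1-a_2\|.\tag{7.9}$$
The differential equation also gives
$$|y[a]'|\le C|t|^{N-2},\qquad|y[a_1]'-y[a_2]'|\le C|t|^{N-2}\|a_1-a_2\|.\tag{7.10}$$

### Step 5: the contraction

Consider two pairs $(a_j,y_j)$ in the unit balls with $|y_j'|\le C|t|^{N-2}$. Put
$$\Delta_a=\|a_1-a_2\|,\qquad\Delta_y=\|y_1-y_2\|,\qquad\Delta'=\sup|t|^{2-N}|y_1'-y_2'| .$$
For both pairs,
$$|A|\le C|t|,\qquad|G|\le C|t|^2,\qquad|d|\ge(1-o(1))|t|,\qquad|Y'|\le1+o(1).$$
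By (7.2), $|G_1-G_2|\le CN^{-1}|t|^{N+1}\Delta_a$. It follows that
$$\Big|\frac{G_1}{2d_1}-\frac{G_2}{2d_2}\Big|\le\Big(\frac CN\Delta_a+C\Delta_y\Big)|t|^N,$$
$$|F_1-F_2|\le\Big(\Big(\frac12+\frac CN+o(1)\Big)\Delta_a+C\Delta_y\Big)|t|^{N-1}.$$
The second bound controls $\int_0^s(F_1-F_2)Y_1'\,d\tau$.

The remaining term is $\int_0^sF_2\,(y_1'-y_2')\,d\tau$. Let $\hat F$ be the function $F$ for the pair $(0,0)$. Then
$$|\hat F|+|t|\,|\partial_\tau\hat F(t,\tau)|\le C,\qquad|F_2-\hat F|\le C|t|^{N-1}.$$
Integrating by parts in the part containing $\hat F$ gives
$$\Big|\int_0^sF_2\,(y_1'-y_2')\,d\tau\Big|\le C|t|^N\Delta_y+C|t|^{2N-2}\Delta' .$$
Altogether,
$$\|\mathcal T(a_1,y_1)-\mathcal T(a_2,y_2)\|\le\Big(\frac12+\frac CN+o(1)\Big)\Delta_a+C\Delta_y+o(1)\,\Delta'.\tag{7.11}$$

By (7.9)–(7.11), for $N$ large and then $\varepsilon$ small, the map $a\mapsto\mathcal T(a,y[a])$ has Lipschitz constant at most $3/4$ on the unit ball. Applying (7.11) to $(0,y[0])$ and $(0,0)$, and using (7.7), shows that its value at $a=0$ has norm $o(1)$. So the map has a unique fixed point in the unit ball.

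### Step 6: conclusion

The estimates of Steps 4 and 5 also hold for continuous functions with $t$ restricted to $[-\varepsilon,\varepsilon]$. They give uniqueness in the corresponding unit balls.

The functions $A-\hat A$ and $Y-\hat Y$ coming from the actual flow are $O(|t|^{N+3})$, so they lie in these balls. They satisfy (7.6). They also satisfy (7.8), because $y(0)=0$ and the integrating factor has modulus $1$ for real $t$. Hence they agree with the restriction of the complex solution to the real axis.

This is the required extension of $Y$. So $Z$ is holomorphic near $0$, and since $Z'(0)=1$, the function $\eta$ is real analytic.

The harmonic functions $U$ and $H_\eta$ have the same Cauchy data on $\{z=\eta\}$. Their difference, extended by zero into the air, is harmonic and therefore vanishes. Thus $u=r^2(H_\eta)^+$ near the origin. This gives the analytic extension of the flow and shows that $\eta$ determines $u$. Conversely, the model flows of Section 3 realise every even analytic $\eta$ with $\eta(0)=0<\eta''(0)$. ∎
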